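\documentclass[3p]{elsarticle}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{appendix}
\usepackage{hyperref}
\hypersetup{breaklinks=true,colorlinks,allcolors=black}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bL}{\mathbf{L}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\oz}{\overline{\mathbf{z}}}
\newcommand{\oO}{\overline{\Omega}}
\newcommand{\dom}{\mathcal{D}}
\newcommand{\e}{\mathrm{e}}
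\newcommand{\dd}{\,\mathrm{d}}

\begin{document}

\begin{frontmatter}

\title{A Short Proof of the Linearization Principle for Bounded Stationary Solutions of Reaction-Diffusion-ODE Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bounded, possibly discontinuous, steady state of a reaction-diffusion-ODE system is exponentially stable in the supremum norm if the spectral bound of its linearization is negative, and unstable if this bound is positive. We give a short proof of this theorem of Kowall, Marciniak-Czochra and M\"unnich under its original hypotheses. Euler's exponential formula identifies the spectral bound with the growth bound in $L^\infty$, and a single contraction argument then yields both stability and instability. The spaces $L^\infty(\Omega)^{m+k}$, $L^\infty(\Omega)^m\times C(\oO)^k$ and $C(\oO)^{m+k}$ are treated at once, because the destabilizing perturbations can be taken smooth and compactly supported.
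\end{abstract}

\begin{keyword}
Reaction-diffusion-ODE system \sep stationary solution \sep linearized stability \sep instability \sep spectral bound \sep Euler's formula
\end{keyword}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

Models in which only some species diffuse can form stationary patterns with jumps \cite{CMKSdisc,KMT}. To decide whether such a pattern persists under small perturbations, one would like to look only at the spectrum of the linearized operator. Kowall, Marciniak-Czochra and M\"unnich \cite{KMM} proved that this is legitimate for every bounded steady state whose linearization has a nonzero spectral bound. The purpose of this note is to prove their theorem by elementary means.

\subsection*{Mathematical challenges}

The nonlinearity has a quadratic remainder in $L^\infty$, but in general is not even defined on $L^p$. In $L^\infty$, on the other hand, the linearized semigroup is not strongly continuous, so the spectral mapping theorems for strongly continuous semigroups do not apply as stated. Moreover, the non-diffusing components produce essential spectrum. There may thus be neither an unstable eigenfunction nor a spectral gap. Finally, instability within a space of continuous functions requires destabilizing data that lie in that space.

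\subsection*{State of the art}

For a single diffusing component, instability of regular steady states is studied in \cite{CMKSreg,MKS}, and instability of discontinuous ones under a gap condition in \cite{MKS}. Stability of certain discontinuous steady states is derived in \cite{CMKSdisc} from linear decay in $L^p$ and an additional sign condition.

The general result, and the closest earlier work, is \cite[Theorems 3.3 and 3.7, Corollaries 3.4 and 3.8]{KMM}. Its proof constructs analytic semigroups on three spaces and describes their generators' spectra by Fredholm theory. It derives a sectorial resolvent estimate in $L^\infty$ from Gaussian bounds for complex times, and it transfers growth estimates to $L^\infty$ through integrated semigroups. Stability and instability then follow by separate adaptations of \cite{Webb} and \cite{SS}. One can abridge this route by quoting the theory of sectorial operators with non-dense domain \cite{Lunardi} and the instability theorem for maps \cite[Theorem 5.1.5]{Henry}. That still requires the resolvent estimate in $L^\infty$, and it leaves the two central steps inside the quoted theorems.

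Our tools have classical origins. Phillips \cite{Phillips} showed that norm continuity for $t>0$ survives bounded perturbations. For strongly continuous semigroups, it is known to imply equality of the spectral and growth bounds \cite{HP,EN}. Euler's formula for semigroups is due to Hille \cite{HP}; Cachia \cite{Cachia} studied it without strong continuity, including its convergence in operator norm. Contraction in exponentially weighted norms is a standard way to prove stability, see \cite[Chapter 9]{Lunardi}. That a superlinear remainder makes a spectral gap unnecessary for instability is the idea of Rutman and Daleckii \cite[Ch.~VII, Theorem 2.3]{DK}, Henry \cite{Henry}, and Shatah and Strauss \cite{SS}; see \cite{GTZ} for an overview. We claim no priority for these principles, and we prove the versions that we need.

\subsection*{Problem formulation}

Let $\Omega\subset\mathbb{R}^n$ be a bounded domain with Lipschitz boundary, and let $\bD^v=\mathrm{diag}(D_1,\dots,D_k)$ with all $D_i>0$. The unknown $\bz=(\mathbf{u},\mathbf{v})$ takes values in $\mathbb{R}^m\times\mathbb{R}^k$ and solves
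\begin{equation}\label{system}
\partial_t\mathbf{u}=\mathbf{f}(\bz,x),\qquad
\partial_t\mathbf{v}=\bD^v\Delta\mathbf{v}+\mathbf{g}(\bz,x)\quad\text{in }\Omega,\qquad
\partial_{\mathbf{n}}\mathbf{v}=\mathbf{0}\quad\text{on }\partial\Omega.
\end{equation}
We write $\bh=(\mathbf{f},\mathbf{g})$. The hypotheses are those of \cite{KMM}, and the first one is in force throughout.

\begin{assumption}[Nonlinearity]\label{ass:N}
The function $\bh$ is continuously differentiable in $\bz$. Both $\bh$ and $\nabla_{\bz}\bh$ are measurable in $x$. For $\bz$ in any bounded set, both are bounded and Lipschitz continuous in $\bz$, uniformly in $x\in\oO$.
\end{assumption}

We fix a steady state $\oz=(\overline{\mathbf{u}},\overline{\mathbf{v}})\in L^\infty(\Omega)^{m+k}$ of \eqref{system}, where the elliptic equation for $\overline{\mathbf{v}}\in W^{1,2}(\Omega)^k$ holds weakly. The second hypothesis is imposed only in statements about $C(\oO)^{m+k}$.

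\begin{assumption}[Continuous case]\label{ass:C}
The functions $\oz$, $\bh(\bz,\cdot)$ and $\nabla_{\bz}\bh(\bz,\cdot)$ are continuous on $\oO$ for every $\bz\in\mathbb{R}^{m+k}$.
\end{assumption}

\subsection*{Main objectives of the work}

Let $\bL$ be the linearization at $\oz$ and $\bT(t)$ the linearized semigroup. We prove that $s(\bL)<0$ implies exponential stability (Theorem \ref{thm:stab}) and that $s(\bL)>0$ implies instability (Theorem \ref{thm:instab}). The proof rests on three observations.
\begin{itemize}
\item[(i)] The operator $\bT(1)$ is the norm limit in $L^\infty$ of the operators $(I-\bL/j)^{-j}$, which commute with it. Its spectral radius is therefore at most $\e^{s(\bL)}$.
\item[(ii)] If the linear solution stays below a small exponential with a suitable rate, the nonlinear solution stays close to it. This one statement covers decay as well as growth.
\item[(iii)] For instability, it suffices to take a test function that nearly attains the norm of $\bT(t_\ast)$, where $t_\ast$ is the first time at which $\e^{-at}\|\bT(t)\|$ reaches a high level.
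\end{itemize}
No sectorial estimate in $L^\infty$, heat kernel bound, Fredholm theory, spectral mapping theorem for semigroups or approximate eigenvector is needed. Apart from basic functional analysis and semigroup theory, we quote only three standard properties of the scalar heat semigroup. No result of \cite{KMM} enters the proof.

\subsection*{Structure of the paper}

Section \ref{sec:lin} treats the linear problem, and Section \ref{sec:nonlin} contains the stability and instability theorems. The Appendix lists the properties (H1)--(H3) of the heat semigroup and checks uniqueness and continuity of mild solutions.

\section{Linearization}\label{sec:lin}

Fix $p$ with $\max\{n/2,2\}<p<\infty$, and let $A_p$ be the Neumann Laplacian on $L^p(\Omega)$. We use the spaces
\[
Z_c=L^\infty(\Omega)^m\times C(\oO)^k,\quad
Z_\infty=L^\infty(\Omega)^{m+k},\quad
Z_p=L^\infty(\Omega)^m\times L^p(\Omega)^k,\quad
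Y=L^p(\Omega)^{m+k},
\]
each of which embeds continuously into the next. Functions are complex-valued in the linear theory and real-valued whenever the nonlinearity is involved. The symbol $\|\cdot\|$ always denotes the norm $\max_i\|\xi_i\|_{L^\infty(\Omega)}$ of $Z_\infty$ or the operator norm on $Z_\infty$, and $r(\cdot)$ is the spectral radius on $Z_\infty$.

Let $\bJ$ be multiplication by the bounded matrix $\nabla_{\bz}\bh(\oz(x),x)$, and put $\kappa=\|\bJ\|$. The semigroup
\[
\bS(t)=\mathrm{diag}\big(I,\dots,I,\e^{D_1tA_p},\dots,\e^{D_ktA_p}\big)
\]
is strongly continuous on $Y$. Its generator $\bD\Delta$ has the domain $L^p(\Omega)^m\times\dom(A_p)^k$. Since $\bJ$ is bounded on $Y$, the operator $\bL_Y=\bD\Delta+\bJ$ generates a strongly continuous semigroup $\bT(t)$ on $Y$. It is given by the Dyson--Phillips series \cite[Ch.~III, Theorems 1.3 and 1.10]{EN}
\begin{equation}\label{dyson}
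\bT(t)=\sum_{j=0}^\infty\bT_j(t),\qquad \bT_0=\bS,\qquad \bT_{j+1}=\bS*\bJ\bT_j,
\end{equation}
where $(F*G)(t)=\int_0^tF(t-\tau)G(\tau)\dd\tau$.

As in \cite{KMM}, the \emph{linearized operator} is the operator in $Z_p$ given by
\[
\bL=\bD\Delta+\bJ,\qquad \dom(\bL)=L^\infty(\Omega)^m\times\dom(A_p)^k,
\]
and $s(\bL)=\sup\{\mathrm{Re}\,\lambda\mid\lambda\in\sigma(\bL)\}$ is its spectral bound. By (H2), we have $\dom(\bL)\subset Z_\infty$. The perturbation $\xi=\bz-\oz$ obeys
\begin{equation}\label{LN}
\partial_t\xi=\bL\xi+\bN(\xi),\qquad \xi(0)=\xi^0,\qquad\text{where}\quad
\bN(\xi)=\bh(\oz+\xi,\cdot)-\bh(\oz,\cdot)-\bJ\xi.
\end{equation}
The map $\bN:Z_\infty\to Z_\infty$ is Lipschitz continuous on bounded sets, and $\bN(0)=0$. Its pointwise derivative $\nabla_{\bz}\bh(\oz+\xi,\cdot)-\nabla_{\bz}\bh(\oz,\cdot)$ is $O(\|\xi\|)$ by Assumption \ref{ass:N}. Integrating along a segment, we find $K>0$ with
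\begin{equation}\label{quadratic}
\|\bN(\xi)-\bN(\zeta)\|\le K\max\{\|\xi\|,\|\zeta\|\}\,\|\xi-\zeta\|\qquad\text{for }\|\xi\|,\|\zeta\|\le1.
\end{equation}

\subsection{Spectral properties}

Let $\bL_\infty$ be the operator in $Z_\infty$ obtained by restricting $\bL$ to $\{\xi\in\dom(\bL)\mid\bL\xi\in Z_\infty\}$. The following is all we need to know about the spectrum.

\begin{lemma}\label{lem:spectrum}
The operators $\bL$ and $\bL_\infty$ have the same spectrum.
\end{lemma}

\begin{proof}
They are the parts of the closed operator $\bL_Y$ in $Z_p$ and in $Z_\infty$, hence closed. So only bijectivity is at issue. Since $\dom(\bL)\subset Z_\infty$, the operators $\lambda-\bL$ and $\lambda-\bL_\infty$ have the same kernel, and the second is surjective if the first is. Conversely, let $\lambda-\bL_\infty$ be surjective and $\psi\in Z_p$. Then $\zeta=(I-\bD\Delta)^{-1}\psi$ belongs to $\dom(\bL)$, and
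\[
\psi=(\lambda-\bL)\zeta+(1-\lambda+\bJ)\zeta.
\]
The last term lies in $Z_\infty$, hence in the range of $\lambda-\bL$. So does $\psi$.
\end{proof}

\subsection{Semigroup properties}

We use repeatedly a consequence of dominated convergence. If $F$ is bounded and norm-continuous on $(0,t_1]$, $G$ is bounded, and the Bochner integrals $(F*G)(t)$ exist, then $F*G$ is continuous on $[0,t_1]$. The integrals exist, in particular, if $G$ is continuous on $(0,t_1]$.

\begin{lemma}\label{lem:semigroup}
For $t>0$, the operator $\bT(t)$ maps $Z_\infty$ into $Z_c$ and preserves real-valued functions. The map $t\mapsto\bT(t)\in\mathcal{L}(Z_\infty)$ is continuous on $(0,\infty)$, and
\begin{equation}\label{crude}
\|\bT(t)\|\le\e^{\kappa t},\qquad\|\bT(t)-\bS(t)\|\le\e^{\kappa t}-1.
\end{equation}
Under Assumption \ref{ass:C}, the space $C(\oO)^{m+k}$ is invariant under $\bT(t)$.
\end{lemma}

\begin{proof}
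By (H1), the operator $(I-A_p)\e^{tA_p}\in\mathcal{L}(L^p(\Omega))$ depends continuously on $t>0$. Composing with $(I-A_p)^{-1}$ and using (H2), we get the same for $\e^{tA_p}\in\mathcal{L}(L^p(\Omega),C(\oO))$. Thus, for $t>0$, the contractions $\bS(t)$ of $Z_\infty$ are norm-continuous and map into $Z_c$. By induction, each $\bT_j$ in \eqref{dyson} is norm-continuous on $(0,\infty)$, maps $Z_\infty$ into the closed subspace $Z_c$, and satisfies $\|\bT_j(t)\|\le(\kappa t)^j/j!$. The series therefore converges in $\mathcal{L}(Z_\infty)$, uniformly on bounded intervals, and \eqref{crude} holds. The two invariance properties are inherited from $\bS(t)$ and $\bJ$.
\end{proof}

Define the growth bound in $Z_\infty$ by $\omega=\log r(\bT(1))\in[-\infty,\kappa]$. Gelfand's formula and \eqref{crude} give, for every $b>\omega$, a constant $M_b\ge1$ such that
\begin{equation}\label{growth}
\|\bT(t)\|\le M_b\,\e^{bt}\quad(t\ge0),\qquad\text{while}\qquad\|\bT(j)\|\ge\e^{\omega j}\quad(j\in\mathbb{N}).
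\end{equation}

\begin{proposition}\label{prop:bound}
The growth bound $\omega$ equals $s(\bL)$.
\end{proposition}

\begin{proof}
For $\mathrm{Re}\,\lambda>\omega$, the integral $R(\lambda)=\int_0^\infty\e^{-\lambda t}\bT(t)\dd t$ converges in $\mathcal{L}(Z_\infty)$. Let $\xi\in Z_\infty$. In the space $Y$ we have the usual identity \cite[Ch.~II, Lemma 1.9]{EN}
\[
(\lambda-\bL_Y)\int_0^\tau\e^{-\lambda t}\bT(t)\xi\dd t=\xi-\e^{-\lambda\tau}\bT(\tau)\xi,
\]
and for $\xi\in\dom(\bL_\infty)$ the factor $\lambda-\bL_Y$ may be moved onto $\xi$. Letting $\tau\to\infty$ and using that $\bL_Y$ is closed, we obtain $R(\lambda)=(\lambda-\bL_\infty)^{-1}$. Hence $s(\bL)\le\omega$ by Lemma \ref{lem:spectrum}.

For the converse, consider the Euler approximations $\bE_j=(jR(j))^j$ for integers $j>2\kappa$. Differentiating $R(\lambda)$ in $\lambda$ a total of $j-1$ times gives
\[
\bE_j=\int_0^\infty\gamma_j(t)\bT(t)\dd t,\qquad\gamma_j(t)=\frac{j^jt^{j-1}\e^{-jt}}{(j-1)!}.
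\]
Here $\gamma_j$ is a probability density with mean $1$ and variance $1/j$, and $\int_0^\infty\gamma_j(t)\e^{2\kappa t}\dd t=(1-2\kappa/j)^{-j}$. Given $\varepsilon>0$, Lemma \ref{lem:semigroup} provides $C_\varepsilon$ with $\|\bT(t)-\bT(1)\|\le\varepsilon+C_\varepsilon|t-1|\e^{\kappa t}$ for all $t>0$. By the Cauchy--Schwarz inequality,
\[
\|\bE_j-\bT(1)\|\le\varepsilon+C_\varepsilon\,j^{-1/2}(1-2\kappa/j)^{-j/2}.
\]
Thus $\bE_j\to\bT(1)$ in norm.

Let $b>s(\bL)$ and $j>b$. Since $I-(j-\lambda)R(j)=(\lambda-\bL_\infty)R(j)$, each nonzero point of $\sigma(R(j))$ has the form $1/(j-\lambda)$ with $\lambda\in\sigma(\bL_\infty)=\sigma(\bL)$. Hence $r(R(j))\le1/(j-b)$. For commuting operators $P$ and $Q$, the binomial theorem and Gelfand's formula give $r(P+Q)\le r(P)+\|Q\|$. As $\bE_j$ commutes with $\bT(1)$, we conclude that
\[
\e^\omega=r(\bT(1))\le r(\bE_j)+\|\bT(1)-\bE_j\|\le(1-b/j)^{-j}+\|\bT(1)-\bE_j\|\longrightarrow\e^b.
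\]
Therefore $\omega\le b$ for every $b>s(\bL)$.
\end{proof}

The next lemma makes a separate analysis in spaces of continuous functions unnecessary.

\begin{lemma}\label{lem:test}
The norm $\|\bT(t)\|$ is the supremum of $\|\bT(t)\varphi\|$ over all real $\varphi\in C_c^\infty(\Omega)^{m+k}$ with $\|\varphi\|\le1$.
\end{lemma}

\begin{proof}
Denote the supremum by $c$, and let $\|\xi\|\le1$. If $\xi$ is real, cutting off and mollifying yields admissible functions $\varphi_j$ that converge to $\xi$ in $Y$. Then $\bT(t)\varphi_j\to\bT(t)\xi$ in $Y$, and almost everywhere along a subsequence. Hence $\|\bT(t)\xi\|\le c$. If $\xi$ is complex, apply this to $\mathrm{Re}(\e^{\mathrm{i}\theta}\xi)$ for all rational $\theta$, and use that $\bT(t)$ commutes with taking real parts.
\end{proof}

\section{Nonlinear stability analysis}\label{sec:nonlin}

Let $\mathcal{I}$ be an interval starting at $0$. A \emph{mild solution} of \eqref{LN} is a function $\xi:\mathcal{I}\to Z_\infty$ that is bounded on compact subintervals and satisfies
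\begin{equation}\label{mild}
\xi(t)=\bT(t)\xi^0+\int_0^t\bT(t-\tau)\bN(\xi(\tau))\dd\tau\qquad(t\in\mathcal{I}),
\end{equation}
with a Bochner integral in $Z_\infty$. It is unique by Lemma \ref{lem:mild}. The notions of stability are those of \cite[Definition 3.1, Remark 3.2]{KMM}.

\begin{definition}\label{def:stable}
The steady state is \emph{nonlinearly stable} in $Z_\infty$ if every $\varepsilon>0$ admits a $\delta>0$ with the following property: for $\xi^0\in Z_\infty$ with $\|\xi^0\|<\delta$, the mild solution exists on $[0,\infty)$ and satisfies $\|\xi(t)\|<\varepsilon$ for all $t>0$. For $V=Z_c$ or $V=C(\oO)^{m+k}$, it is \emph{Lyapunov stable} in $V$ if the same holds for all $\xi^0\in V$, with solutions in $C([0,\infty);V)$. \emph{Unstable} means not stable.
\end{definition}

Both theorems follow from one lemma, which also constructs the solutions we need.

\begin{lemma}\label{lem:weight}
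Let $a\in\mathbb{R}$ satisfy $s(\bL)<\max\{a,2a\}$. Then there is $\eta\in(0,\frac12]$ with the following property. Let $\mathcal{I}=[0,t_\ast]$ or $\mathcal{I}=[0,\infty)$, let $w(t)=c\,\e^{at}$ with $c>0$, and suppose that $\xi^0\in Z_\infty$ satisfies
\[
\|\bT(t)\xi^0\|\le w(t)\le\eta\qquad(t\in\mathcal{I}).
\]
Then the mild solution exists on $\mathcal{I}$, and
\[
\|\xi(t)-\bT(t)\xi^0\|\le\tfrac14w(t)\qquad(t\in\mathcal{I}).
\]
\end{lemma}

\begin{proof}
Put $\alpha=\max\{a,2a\}$ and fix $b$ with $s(\bL)<b<\alpha$. By Proposition \ref{prop:bound}, estimate \eqref{growth} holds for this $b$. Set $\eta=\min\{\frac12,\frac{\alpha-b}{16KM_b}\}$. For $\tau\le t$ in $\mathcal{I}$ we have
\[
w(\tau)^2\le\eta\,w(t)\,\e^{-\alpha(t-\tau)}.
\]
This follows from $w(\tau)\le\eta$ if $\alpha=a$, and from $w(t)\le\eta$ if $\alpha=2a$. Consequently,
\begin{equation}\label{convolution}
\int_0^t\|\bT(t-\tau)\|\,w(\tau)^2\dd\tau\le\frac{M_b\eta}{\alpha-b}\,w(t)\le\frac{w(t)}{16K}.
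\end{equation}
Let $B$ be the complete metric space of continuous functions $\xi:\mathcal{I}\setminus\{0\}\to Z_\infty$ with $\|\xi\|_w:=\sup_t\|\xi(t)\|/w(t)\le2$. For $\xi,\zeta\in B$, estimate \eqref{quadratic} applies because $2w\le1$. It gives $\|\bN(\xi(\tau))-\bN(\zeta(\tau))\|\le2Kw(\tau)^2\|\xi-\zeta\|_w$. By \eqref{convolution},
\[
\|\bT*\bN(\xi)-\bT*\bN(\zeta)\|_w\le\tfrac18\|\xi-\zeta\|_w,\qquad\text{and in particular}\qquad\|\bT*\bN(\xi)\|_w\le\tfrac14.
\]
Thus the right-hand side of \eqref{mild} is a contraction of $B$ into itself. Its fixed point, completed by $\xi(0)=\xi^0$, is the required solution.
\end{proof}

\subsection{Stability of steady states}

\begin{theorem}\label{thm:stab}
Let Assumption \ref{ass:N} hold and $s(\bL)<0$. For every $0<\beta<-s(\bL)$ there are $\delta>0$ and $M\ge1$ such that, for all $\xi^0\in Z_\infty$ with $\|\xi^0\|\le\delta$, the mild solution is global and
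\[
\|\xi(t)\|\le M\e^{-\beta t}\|\xi^0\|\qquad(t\ge0).
\]
In particular, the steady state is nonlinearly stable in $Z_\infty$.
\end{theorem}

\begin{proof}
Take $\eta$ from Lemma \ref{lem:weight} with $a=-\beta$. By Proposition \ref{prop:bound} and \eqref{growth}, we have $\|\bT(t)\|\le M_a\e^{-\beta t}$. For $0<\|\xi^0\|\le\delta:=\eta/M_a$, the lemma applies on $[0,\infty)$ with $w(t)=M_a\|\xi^0\|\e^{-\beta t}$. It yields $\|\xi(t)\|\le\frac54w(t)$.
\end{proof}

\begin{corollary}\label{cor:stab}
Nonlinear stability in $Z_\infty$ implies Lyapunov stability in $Z_c$. Under Assumption \ref{ass:C}, the latter implies Lyapunov stability in $C(\oO)^{m+k}$. In particular, both hold if $s(\bL)<0$.
\end{corollary}

\begin{proof}
The three spaces carry the same norm. By Lemma \ref{lem:mild}, a solution starting in one of the two subspaces is a continuous curve in that subspace.
\end{proof}

\subsection{Instability of steady states}

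\begin{theorem}\label{thm:instab}
Let Assumption \ref{ass:N} hold and $s(\bL)>0$. There is $\varepsilon>0$ such that every $\delta\in(0,1)$ admits $\xi^0\in C_c^\infty(\Omega)^{m+k}$ and $t_\ast>0$ for which the mild solution exists on $[0,t_\ast]$ and
\[
\|\xi^0\|<\delta,\qquad\|\xi(t_\ast)\|\ge\varepsilon.
\]
Hence the steady state is unstable in $Z_\infty$, in $Z_c$ and, under Assumption \ref{ass:C}, in $C(\oO)^{m+k}$.
\end{theorem}

\begin{proof}
Put $a=\frac34s(\bL)$, so that $a<s(\bL)<2a$, and take $\eta$ from Lemma \ref{lem:weight}. The function $q(t)=\e^{-at}\|\bT(t)\|$ is continuous for $t>0$ and satisfies $q(t)\le\e^{\kappa t}$. It is unbounded by \eqref{growth} and Proposition \ref{prop:bound}. So there is a first time $t_\ast>0$ with $q(t_\ast)=1/\delta$, and $q(t)\le q(t_\ast)$ for $0\le t\le t_\ast$.

By Lemma \ref{lem:test}, there is a real $\varphi\in C_c^\infty(\Omega)^{m+k}$ with $\|\varphi\|\le1$ and $\|\bT(t_\ast)\varphi\|\ge\frac12\|\bT(t_\ast)\|$. Set
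\[
\xi^0=\frac{\eta\,\varphi}{\|\bT(t_\ast)\|},\qquad w(t)=\eta\,\e^{a(t-t_\ast)}.
\]
Then $\|\xi^0\|\le\eta\,\delta\,\e^{-at_\ast}<\delta$, and for $0\le t\le t_\ast$,
\[
\|\bT(t)\xi^0\|\le\eta\,\frac{\|\bT(t)\|}{\|\bT(t_\ast)\|}=\frac{q(t)}{q(t_\ast)}\,w(t)\le w(t)\le\eta.
\]
By Lemma \ref{lem:weight}, the solution exists on $[0,t_\ast]$, and
\[
\|\xi(t_\ast)\|\ge\|\bT(t_\ast)\xi^0\|-\tfrac14w(t_\ast)\ge\frac\eta2-\frac\eta4=:\varepsilon.
\]
The number $\varepsilon$ does not depend on $\delta$, and $\xi^0$ belongs to all three spaces.
\end{proof}

\begin{remark}
The two theorems contain slightly more than the statements in \cite{KMM}: every decay rate below $-s(\bL)$ is admissible, and the unstable data are test functions. The proofs also cover $m=0$. The description of $\sigma(\bL)$ by the spectrum of the ODE block and additional eigenvalues \cite[Proposition 2.3]{KMM} is a separate result. It helps to compute $s(\bL)$ in applications, but it is neither used nor reproved here.
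\end{remark}

\begin{appendices}

\section{Heat semigroup}

Let $A_2$ be the Neumann Laplacian on $L^2(\Omega)$, that is, $-A_2$ is associated with the form $\int_\Omega\nabla y\cdot\nabla\overline{\varphi}\dd x$ on $W^{1,2}(\Omega)$. Let $A_p$ be its part in $L^p(\Omega)$. For a bounded Lipschitz domain and $\max\{n/2,2\}<p<\infty$, the following facts are known.
\begin{itemize}
\item[(H1)] The operator $A_p$ generates a strongly continuous analytic semigroup of positive contractions on $L^p(\Omega)$, and $\|\e^{tA_p}y\|_{L^\infty(\Omega)}\le\|y\|_{L^\infty(\Omega)}$ for $y\in L^\infty(\Omega)$ \cite[Theorems 1.3.9, 1.4.1 and 1.4.2]{Davies}.
\item[(H2)] The domain $\dom(A_p)$, with the graph norm, embeds continuously into $C(\oO)$ \cite[Proposition 3.6]{Nittka}.
\item[(H3)] For $y\in C(\oO)$, we have $\e^{tA_p}y\to y$ uniformly as $t\to0$ \cite[Section 4]{Nittka}.
\end{itemize}
Property (H3) serves only to show continuity of solutions at $t=0$.

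\section{Mild solutions}

\begin{lemma}\label{lem:mild}
Equation \eqref{mild} has at most one mild solution $\xi$ on $\mathcal{I}$. If $\xi^0\in Z_c$, then $\xi\in C(\mathcal{I};Z_c)$. If Assumption \ref{ass:C} holds and $\xi^0\in V:=C(\oO)^{m+k}$, then $\xi\in C(\mathcal{I};V)$.
\end{lemma}

\begin{proof}
We may assume that $\mathcal{I}$ is compact. The integral term in \eqref{mild} is continuous on $\mathcal{I}$. Uniqueness follows from \eqref{crude}, the Lipschitz continuity of $\bN$ on bounded sets and Gronwall's inequality. By Lemma \ref{lem:semigroup}, the solution is continuous for $t>0$ with values in $Z_c$. If $\xi^0\in Z_c$, then $\bT(t)\xi^0\to\xi^0$ as $t\to0$ by \eqref{crude} and (H3).

Under Assumption \ref{ass:C}, both $\bT(t)$ and $\bN$ map the closed subspace $V$ into itself. So for $\xi^0\in V$, the distance $d(t)$ from $\xi(t)$ to $V$ satisfies $d(t)\le C\int_0^td(\tau)\dd\tau$ with some constant $C$. Gronwall's inequality gives $d=0$.
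\end{proof}

\begin{remark}
Our mild solutions are those of \cite[Definition C.1]{KMM}. The semigroup used there is generated by $\bL$ on $Z_p$. Its orbits starting in $\dom(\bL)$ solve $\xi'=\bL_Y\xi$ in $Y$, so by density it is the restriction of $\bT(t)$.

They also solve \eqref{system} in the mild sense of Rothe \cite{Rothe}. Indeed, \eqref{dyson} gives $\bT=\bS+\bS*\bJ\bT$, so \eqref{mild} and Fubini's theorem imply $\xi=\bS\xi^0+\bS*(\bJ\xi+\bN(\xi))$. Stationarity gives $\oz=\bS\oz+\bS*\bh(\oz,\cdot)$. Adding these identities shows that $\bz=\oz+\xi$ satisfies $\bz=\bS\bz(0)+\bS*\bh(\bz,\cdot)$. Locally bounded solutions of this equation are again unique by Gronwall's inequality. Hence Theorems \ref{thm:stab} and \ref{thm:instab} hold for either notion of solution.
\end{remark}

\end{appendices}

\end{document}
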